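\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\betaL}{\beta_{\mathrm{L}}}
\newcommand{\betaU}{\beta_{\mathrm{U}}}

\begin{document}

\title[A short proof of layer reconstruction in EIT]{A short proof of the reconstruction of layered conductivities in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

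\begin{abstract}
Garde showed that a piecewise constant layered conductivity (PCLC) can be recovered from its local Neumann-to-Dirichlet map by monotonicity tests, one layer at a time. We give a short and self-contained proof that these tests are exact. The earlier proofs rest on the theory of localized potentials and on unique continuation for piecewise analytic coefficients. We replace both by one orthogonality argument, based on the observation that a solution which vanishes outside a layer is harmonic across the boundary of that layer. The argument needs no regularity of the interfaces, so it covers a larger class of conductivities. We also show that the original statement needs a restriction on test inclusions that touch the insulated part of the boundary.
\end{abstract}

\maketitle

\noindent Keywords: electrical impedance tomography, local data, layered conductivity, monotonicity method.

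\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 47H05.

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^d$, $d\geq2$, whose exterior $\R^d\setminus\overline\Omega$ is connected. Measurements are made on a non-empty relatively open set $\Gamma\subseteq\partial\Omega$, and the compact remainder $\Sigma:=\partial\Omega\setminus\Gamma$ is insulated. All functions are real-valued. We write $\inner{\cdot,\cdot}$ for the inner product of $L^2(\Gamma)$, $L^2_\diamond(\Gamma)$ for its subspace of functions with mean zero, and $L^\infty_+(\Omega)$ for the bounded functions with positive essential infimum. A conductivity $\sigma\in L^\infty_+(\Omega)$ and a current $f\in L^2_\diamond(\Gamma)$ produce a unique potential $u_f^\sigma\in H^1(\Omega)$, with mean zero on $\Gamma$, such that
\begin{equation}\label{eq:weak}
\int_\Omega\sigma\nabla u_f^\sigma\cdot\nabla v\,\di x=\inner{f,v|_\Gamma}\qquad\text{for all }v\in H^1(\Omega).
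\end{equation}
The local Neumann-to-Dirichlet map is the self-adjoint operator $\Lambda(\sigma):f\mapsto u_f^\sigma|_\Gamma$ on $L^2_\diamond(\Gamma)$. Calder\'on's problem \cite{Cal} of electrical impedance tomography (EIT) asks to
\begin{equation*}
\textit{find }\sigma\textit{ when }\Lambda(\sigma)\textit{ is given.}
\end{equation*}

Uniqueness for piecewise analytic conductivities goes back to Kohn and Vogelius \cite{KV}. The monotonicity method, proposed in \cite{TR} and proved exact in \cite{HS,HU}, reconstructs the outer shape of inclusions in a known background. Garde \cite{G20} turned it into a reconstruction of the whole coefficient for \emph{piecewise constant layered conductivities} (PCLC). His result has two parts: \cite[Theorem~4.1]{G20} finds the shape of the next layer, and \cite[Theorem~5.1]{G20} finds the values on it. We give a simpler proof of both, for the same test operators and under weaker assumptions on the layers. One correction is necessary. For the first layer, the statement in \cite{G20} admits test inclusions that cut $\Gamma$ off from part of $\Omega$, and for these it can fail. We exclude only such sets, and give a counterexample.

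The difficulty lies in showing that a wrong guess fails its test. In \cite{G20} this is done by four limit arguments based on the localized potentials theorem \cite{Geb}, \cite[Theorem~3.6]{HU}. The proof of that theorem introduces virtual measurement operators, converts a norm inequality for their adjoints into an inclusion of ranges, and refutes the inclusion by unique continuation for piecewise analytic coefficients. The later note \cite{G22} simplifies the algorithm by using perfectly conducting and insulating test inclusions. Its justification is the theory of extreme inclusions in \cite{CDGH}, which again uses localized potentials and requires Lipschitz interfaces. Rough inclusions are allowed in \cite{GJZ}, but unique continuation for the background is a hypothesis there, and in the layered problem the background contains all the interfaces already found.

Here the difficult direction of every test follows from Lemma~\ref{lem:converse}, which we prove directly. Where a solution vanishes, the value of the conductivity is irrelevant. A solution that vanishes outside one layer is therefore harmonic in the whole complement of the next layer, and this complement is connected by assumption. No interface is ever examined. Beyond basic facts on Sobolev and Hilbert spaces, we use only the analyticity of weakly harmonic functions and the topological fact \eqref{eq:top}.

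Several ingredients are not new. Lemma~\ref{lem:mono} and its proof are standard. Deriving approximation from unique continuation by orthogonality is the classical Runge argument \cite{Lax}; Runge approximation was used in EIT in \cite{KV}, and to localize solutions in \cite{HPS}. Continuing a vanishing solution by zero is a familiar device at smooth interfaces, and \cite[Lemma~3.7]{HU} notes that the coefficient in the region of small energy does not matter. Our contribution is to apply the continuation to a whole layer at once, which removes the need for any regularity or unique continuation theory, and to reduce all four tests to one application of it.

Section~\ref{sec:setting} defines the conductivities and section~\ref{sec:lemmas} proves the two lemmas. The main results, Theorems~\ref{thm:shape} and~\ref{thm:value}, are in sections~\ref{sec:shape} and~\ref{sec:value}. Section~\ref{sec:method} assembles the algorithm, and section~\ref{sec:example} contains the counterexample.

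\section{The setting}\label{sec:setting}

We keep the notation of \cite{G20}. For $\tau>0$, a set $E\subseteq\R^d$ splits into
\begin{equation*}
H_\tau(E):=\{x\in E\mid\dist(x,\partial E)\geq\tau\}\qquad\text{and}\qquad F_\tau(E):=E\setminus H_\tau(E).
\end{equation*}

\begin{assumption}\label{assump}
The number $\tau>0$ and the sets $D_1,\dots,D_N\subset\R^d$ have these properties:
\begin{enumerate}[(i)]
\item Each $D_j$ is non-empty and is the closure of its interior.
\item Each $\R^d\setminus D_j$ is connected.
\item $D_1\subseteq\Omega\cup\Gamma$, and $D_{j+1}\subseteq H_\tau(D_j)$ for $1\leq j<N$.
\item Each $D_j$ has finitely many connected components $D_{j,1},\dots,D_{j,N_j}$.
\end{enumerate}
We also put $D_0=D_{0,1}:=\overline\Omega$ and $D_{N+1}:=\emptyset$.
\end{assumption}

\begin{remark}\label{rem:assump}{}\
\begin{enumerate}[(1)]
\item In \cite{G20} it is required in addition that $D_1\subset\Omega$ and that every $\partial D_j$ is piecewise smooth. There $\partial\Omega$ is piecewise smooth without cusps; we use the Lipschitz setting of \cite{G22}.
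\item The components of $D_j$ are compact and at positive distance from each other. Hence each is the closure of its interior, and $\partial D_j=\bigcup_n\partial D_{j,n}$. In particular, if an open set $V$ meets $D_{j,n}$, then $V\cap D_{j,n}$ contains a closed ball. Balls always have positive radius.
\end{enumerate}
\end{remark}

\begin{definition}
Given Assumption~\ref{assump}, a constant $c_0>0$, and non-zero constants $c_{j,n}$, let
\begin{equation*}
\gamma_k:=c_0+\sum_{j=1}^k\sum_{n=1}^{N_j}c_{j,n}\chi_{D_{j,n}},\qquad 0\leq k\leq N,
\end{equation*}
where $\chi_E$ is the characteristic function of $E$. We say that $\gamma:=\gamma_N$ is a \emph{PCLC} with layers $D_j$ if $\betaL\leq\gamma\leq\betaU$ in $\Omega$ for some constants $\betaL,\betaU>0$.
\end{definition}

From now on $\gamma$ is a fixed PCLC. Each $\gamma_k$ lies in $L^\infty_+(\Omega)$, because the value of $\gamma_j$ on $D_{j,n}$, $j\geq1$, is that of $\gamma$ on $F_\tau(D_{j,n})$. The data are $\Omega$, $\Gamma$, $\Lambda(\gamma)$, $c_0$, $\betaL$, $\betaU$, and $\tau$. The task is to pass from $\gamma_k$ to $\gamma_{k+1}$, by finding first $D_{k+1}$ and then the constants $c_{k+1,m}$.

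\section{Notation and two lemmas}\label{sec:lemmas}

Relations between measurable functions hold almost everywhere, and self-adjoint operators are ordered by their quadratic forms. For $\sigma\in L^\infty_+(\Omega)$ and $w\in L^\infty(\Omega)$, let $Q_\sigma(w)$ be the self-adjoint operator on $L^2_\diamond(\Gamma)$ given by
\begin{equation*}
\inner{Q_\sigma(w)f,f}=\int_\Omega w\abs{\nabla u_f^\sigma}^2\,\di x.
\end{equation*}
The first lemma is due to \cite{Ike,KSS}. We include the usual proof, cf.\ \cite[Lemma~3.1]{HU}.

\begin{lemma}[Monotonicity]\label{lem:mono}
For all $\sigma,\varsigma\in L^\infty_+(\Omega)$,
\begin{equation*}
Q_\sigma(\sigma-\varsigma)\leq\Lambda(\varsigma)-\Lambda(\sigma)\leq Q_\sigma\bigl(\tfrac{\sigma}{\varsigma}(\sigma-\varsigma)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Expand $\int_\Omega\varsigma\abs{\nabla u_f^\varsigma-\nabla u_f^\sigma}^2\,\di x\geq0$ and $\int_\Omega\varsigma\abs{\nabla u_f^\varsigma-\frac\sigma\varsigma\nabla u_f^\sigma}^2\,\di x\geq0$. By \eqref{eq:weak} these say that $\Lambda(\varsigma)-2\Lambda(\sigma)+Q_\sigma(\varsigma)\geq0$ and $Q_\sigma(\sigma^2/\varsigma)-\Lambda(\varsigma)\geq0$. Now use $\Lambda(\sigma)=Q_\sigma(\sigma)$.
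\end{proof}

The two bounds differ by $Q_\sigma((\sigma-\varsigma)^2/\varsigma)$, so $-Q_\sigma(w)$ is the Fr\'echet derivative $D\Lambda(\sigma;w)$.

Call a compact subset of $\R^d$ \emph{full} if its complement is connected. We use the standard fact that
\begin{equation}\label{eq:top}
\textit{a union of two disjoint compact sets is full if and only if both sets are full.}
\end{equation}
Indeed, their complements $U_1,U_2$ cover $\R^d$, so the Mayer--Vietoris sequence \cite[Section~2.2]{Hat} gives $\tilde H_0(U_1\cap U_2)\cong\tilde H_0(U_1)\oplus\tilde H_0(U_2)$.

For compact $K\subseteq\overline\Omega$, let $V(K)$ be the unbounded component of $\R^d\setminus(\Sigma\cup K)$. This open set contains the exterior of $\Omega$ and grows when $K$ shrinks. The set $\Sigma$ is full, since $\Gamma$ joins $\Omega$ to its exterior. By \eqref{eq:top}, therefore, $V(D_j)=\R^d\setminus(\Sigma\cup D_j)$ for $j\geq1$; for $j=0$ this holds by the assumption on $\Omega$.

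\begin{lemma}[Converse monotonicity]\label{lem:converse}
Let $0\leq j\leq N$, let $K\subseteq D_j$ be compact, and let $B\subseteq D_j\cap V(K)$ be a closed ball. Suppose that $\sigma,\varsigma\in L^\infty_+(\Omega)$, $\eta\in L^\infty(\Omega)$, and $\epsilon\in\{1,-1\}$ satisfy
\begin{equation*}
\sigma=\gamma_j,\quad\eta=0,\quad\epsilon(\varsigma-\sigma)\geq0\quad\text{in }\Omega\setminus K,\qquad\qquad\epsilon(\varsigma-\sigma)>0\quad\text{in }B.
\end{equation*}
Then $T:=\epsilon\bigl(\Lambda(\varsigma)-\Lambda(\sigma)\bigr)+Q_\sigma(\eta)\not\geq0$.
\end{lemma}

\begin{proof}
The open set $W:=V(K)\setminus B$ is connected, by \eqref{eq:top} for $B$ and $\R^d\setminus V(K)$. Choose $h\in C_c^\infty(V(K))$ with $h(x)=x_1$ on $B$. In the Hilbert space $H^1(\Omega)/\R$, with inner product $(u,v)_\sigma:=\int_\Omega\sigma\nabla u\cdot\nabla v\,\di x$, consider the subspace
\begin{equation*}
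X:=\{u_f^\sigma+\varphi|_\Omega\mid f\in L^2_\diamond(\Gamma),\ \varphi\in C_c^\infty(W)\}.
\end{equation*}
We claim that $h|_\Omega\in\overline X$, that is, $(h,v)_\sigma=0$ whenever $v\perp X$.

Let $v\perp X$. By \eqref{eq:weak}, $v|_\Gamma$ is orthogonal to $L^2_\diamond(\Gamma)$, hence constant, and we take the representative with $v|_\Gamma=0$. Extended by zero outside $\Omega$, it belongs to $H^1_{\mathrm{loc}}(\R^d\setminus\Sigma)$. We show by induction that $v$ vanishes on each of the connected open sets
\begin{equation*}
W_0\subseteq W_1\subseteq\dots\subseteq W_{j+1},\qquad W_i:=V(D_i)\ \text{ for }i\leq j,\qquad W_{j+1}:=W.
\end{equation*}
It vanishes on $W_0=\R^d\setminus\overline\Omega$. Suppose that it vanishes on $W_i$, where $i\leq j$. Then
\begin{equation*}
\nabla v=0\quad\text{in }W_{i+1}\setminus D_i=W_i,\qquad\qquad\sigma=\gamma_i\quad\text{in }W_{i+1}\cap D_i,
\end{equation*}
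the latter because $W_{i+1}$ misses $K$, and also misses $D_{i+1}$ if $i<j$. Each point of $W_{i+1}$ lies in an open ball $O\subseteq W_{i+1}$ that meets at most one component of $D_i$. As $\gamma_i$ is constant on that component, $\sigma\nabla v=a\nabla v$ in $O\cap\Omega$ for a constant $a>0$. Hence
\begin{equation*}
a\int_O\nabla v\cdot\nabla\varphi\,\di x=(v,\varphi)_\sigma=0\qquad\text{for all }\varphi\in C_c^\infty(O).
\end{equation*}
So $v$ is weakly harmonic in $W_{i+1}$, and thus real-analytic there by Weyl's lemma. Since it vanishes on $W_0$, it vanishes on $W_{i+1}$. This completes the induction.

The restriction of $v$ to $V(K)$ therefore has compact support in $B$. On $B$ the function $\sigma=\gamma_j$ is a constant $b$, and the claim follows:
\begin{equation*}
(h,v)_\sigma=b\int_B\partial_1v\,\di x=b\int_{V(K)}\partial_1v\,\di x=0.
\end{equation*}

By Lemma~\ref{lem:mono} we have $T\leq Q_\sigma(w)$, where $w:=\frac\sigma\varsigma(\sigma-\varsigma)+\eta$ if $\epsilon=1$, and $w:=\varsigma-\sigma+\eta$ if $\epsilon=-1$. In both cases $w\leq0$ in $\Omega\setminus K$ and $w<0$ in $B$. Take elements $u_{f_\ell}^\sigma+\varphi_\ell|_\Omega$ of $X$ that converge to $h|_\Omega$. Since $\nabla\varphi_\ell=0$ on $K\cup B$,
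\begin{equation*}
\inner{Tf_\ell,f_\ell}\leq\int_{K\cup B}w\abs{\nabla u_{f_\ell}^\sigma}^2\,\di x\longrightarrow\int_{K\cup B}w\abs{\nabla h}^2\,\di x=\int_Bw\,\di x<0.\qedhere
\end{equation*}
\end{proof}

Both applications of the lemma single out a component $D_{k+1,m}$, where $k<N$, by means of the compact set
\begin{equation*}
K_m:=D_{k+1}\setminus F_\tau(D_{k+1,m}).
\end{equation*}
It misses $\partial D_{k+1,m}$, and it contains $D_{k+2}$ and all other components of $D_{k+1}$. Consequently,
\begin{equation}\label{eq:offK}
\gamma=\gamma_{k+1}=\gamma_k+c_{k+1,m}\chi_{D_{k+1,m}}\qquad\text{in }\Omega\setminus K_m.
\end{equation}

\section{Reconstruction of the layer \texorpdfstring{$D_{k+1}$}{D(k+1)}}\label{sec:shape}

Fix $0\leq k\leq N$ and a component $D_{k,n}$. The admissible test inclusions are
\begin{equation*}
\mathcal A(D_{k,n}):=\{C\subseteq D_{k,n}\mid C\text{ is compact and }\Sigma\cup C\text{ is full}\}.
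\end{equation*}
In \cite{G20} the condition is that $C$ is full. By \eqref{eq:top} the two conditions agree when $C\cap\Sigma=\emptyset$, and so whenever $k\geq1$, or $\Gamma=\partial\Omega$, or $C\subset\Omega$. The remaining case is discussed in section~\ref{sec:example}.

For compact $C\subseteq D_{k,n}$, put $C^*:=C\cup(D_k\setminus D_{k,n})$ and
\begin{align*}
T_{k,n}^+(C)&:=\Lambda(\gamma)-\Lambda(\gamma_k)+Q_{\gamma_k}\bigl((\betaU-\gamma_k)\chi_{C^*}\bigr),\\
T_{k,n}^-(C)&:=\Lambda(\gamma_k)-\Lambda(\gamma)+Q_{\gamma_k}\bigl(\tfrac{\gamma_k}{\betaL}(\gamma_k-\betaL)\chi_{C^*}\bigr).
\end{align*}
These are the operators of \cite[Section~4]{G20}, since $Q_{\gamma_k}=-D\Lambda(\gamma_k;\,\cdot\,)$ and $\gamma_k$ is constant on each component of $D_k$.

\begin{theorem}\label{thm:shape}
For every $C\in\mathcal A(D_{k,n})$,
\begin{equation*}
D_{k+1}\cap D_{k,n}\subseteq C\qquad\Longleftrightarrow\qquad T_{k,n}^+(C)\geq0\ \text{ and }\ T_{k,n}^-(C)\geq0.
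\end{equation*}
Moreover, $D_{k+1}\cap D_{k,n}$ is the intersection of all $C\in\mathcal A(D_{k,n})$ that pass both tests.
\end{theorem}

\begin{proof}
The inclusion on the left is equivalent to $D_{k+1}\subseteq C^*$. If it holds, then $\gamma=\gamma_k$ outside $C^*$, and Lemma~\ref{lem:mono} gives
\begin{equation*}
T_{k,n}^+(C)\geq Q_{\gamma_k}\bigl((\betaU-\gamma)\chi_{C^*}\bigr)\geq0,\qquad
T_{k,n}^-(C)\geq Q_{\gamma_k}\bigl(\gamma_k^2(\tfrac1{\betaL}-\tfrac1\gamma)\chi_{C^*}\bigr)\geq0.
\end{equation*}

Suppose that it fails. By \eqref{eq:top} the set $D_k\setminus D_{k,n}$ is full, and so is its disjoint union $\Sigma\cup C^*$ with $\Sigma\cup C$. Hence some path avoiding $\Sigma\cup C^*$ leads from the exterior of $\Omega$ to a point of $D_{k+1}$. Stop it at its first point $z$ in $D_{k+1}$, so that $z\in\partial D_{k+1,m}$ for some $m$. The stopped path avoids $K:=C^*\cup K_m\subseteq D_k$. Thus $z\in V(K)$, and $D_{k+1,m}\cap V(K)$ contains a closed ball $B$ by Remark~\ref{rem:assump}(2). In view of \eqref{eq:offK}, Lemma~\ref{lem:converse} applies with $j=k$, $\sigma=\gamma_k$, $\varsigma=\gamma$, and $\epsilon$ the sign of $c_{k+1,m}$. It gives $T_{k,n}^+(C)\not\geq0$ if $\epsilon=1$, and $T_{k,n}^-(C)\not\geq0$ if $\epsilon=-1$.

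Finally, $D_{k+1}\cap D_{k,n}$ is a union of components of $D_{k+1}$ and misses $\Sigma$. It is therefore itself admissible by \eqref{eq:top}, which proves the last assertion.
\end{proof}

\section{Reconstruction of the values of \texorpdfstring{$\gamma_{k+1}$}{the next conductivity}}\label{sec:value}

Fix $0\leq k<N$ and a component $D_{k+1,m}$, and let $\alpha$ be the value of $\gamma_k$ on it. For $\beta>0$ and $s>-\alpha$ define
\begin{equation*}
\varsigma_{\beta,s}:=\begin{cases}\beta&\text{in }K_m,\\ \gamma_k+s\chi_{D_{k+1,m}}&\text{in }\Omega\setminus K_m.\end{cases}
\end{equation*}
The test operators of \cite[Section~5]{G20} are
\begin{equation*}
S_{k,m}^+(s):=\Lambda(\gamma)-\Lambda(\varsigma_{\betaU,s}),\qquad S_{k,m}^-(s):=\Lambda(\varsigma_{\betaL,s})-\Lambda(\gamma).
\end{equation*}

\begin{theorem}\label{thm:value}
Write $c:=c_{k+1,m}$. For every $s>-\alpha$,
\begin{equation}\label{eq:value}
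s\geq c\iff S_{k,m}^+(s)\geq0,\qquad\qquad s\leq c\iff S_{k,m}^-(s)\geq0.
\end{equation}
In particular,
\begin{align*}
c>0&\iff S_{k,m}^-(0)\geq0\iff S_{k,m}^+(0)\not\geq0,\\
c<0&\iff S_{k,m}^+(0)\geq0\iff S_{k,m}^-(0)\not\geq0,
\end{align*}
and
\begin{equation}\label{eq:formula}
c=\begin{cases}
\min\{s\in(0,\betaU-\alpha]\mid S_{k,m}^+(s)\geq0\}&\text{if }c>0,\\
\max\{s\in[\betaL-\alpha,0)\mid S_{k,m}^-(s)\geq0\}&\text{if }c<0.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:offK}, $\varsigma_{\beta,s}-\gamma=(s-c)\chi_{D_{k+1,m}}$ in $\Omega\setminus K_m$. So $s\geq c$ implies $\varsigma_{\betaU,s}\geq\gamma$ in $\Omega$, and $s\leq c$ implies $\varsigma_{\betaL,s}\leq\gamma$ in $\Omega$. Lemma~\ref{lem:mono} now gives both implications ``$\Rightarrow$'' in \eqref{eq:value}.

For the converses, take any $z\in\partial D_{k+1,m}$. It lies outside $\Sigma\cup K_m$ and is a limit of points of $V(D_{k+1})\subseteq V(K_m)$. Thus $z\in V(K_m)$, and $D_{k+1,m}\cap V(K_m)$ contains a closed ball $B$. For $s\neq c$, Lemma~\ref{lem:converse} applies by \eqref{eq:offK} with $j=k+1$, $K=K_m$, $\sigma=\gamma$, $\varsigma=\varsigma_{\beta,s}$, $\eta=0$, and $\epsilon$ the sign of $s-c$. It gives $S_{k,m}^+(s)\not\geq0$ if $s<c$, and $S_{k,m}^-(s)\not\geq0$ if $s>c$.

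The remaining assertions follow from \eqref{eq:value}, because $c\neq0$ and the value $\alpha+c$ of $\gamma$ on $B$ lies in $[\betaL,\betaU]$.
\end{proof}

\section{The reconstruction method for PCLC conductivities}\label{sec:method}

Theorems~\ref{thm:shape} and~\ref{thm:value} justify Garde's algorithm. Start from $k=0$ and $\gamma_0=c_0$.
\begin{enumerate}[(1)]
\item Apply Theorem~\ref{thm:shape} in each component of $D_k$. The union of the resulting sets is $D_{k+1}$.
\item If $D_{k+1}=\emptyset$, then $k=N$ and $\gamma=\gamma_k$, and the algorithm stops.
\item Otherwise, for each component $D_{k+1,m}$, read off the sign of $c_{k+1,m}$ from $S_{k,m}^+(0)$ and its value from \eqref{eq:formula}.
\item Now $\gamma_{k+1}$ is known. Increase $k$ by one and return to step~(1).
\end{enumerate}

\begin{remark}
In \cite{G22} the bounds $\betaL$ and $\betaU$ need not be known. The present proof allows this too, and also dispenses with knowledge of $\tau$. Form the test operators with $(1/M,M,1/M)$ in place of $(\betaL,\betaU,\tau)$, where $M\in\mathbb N$. A true inclusion or inequality passes its test for all large $M$. A false one fails for every $M$: the proofs of failure do not use the values of $\betaL$ and $\betaU$, and they apply unchanged if the set $K$ is built with thickness $\min\{\tau,1/M\}$. So the equivalences in Theorem~\ref{thm:shape} and \eqref{eq:value} remain valid when a test counts as passed if it is passed for some $M$.
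\end{remark}

\section{Test inclusions that touch the insulated boundary}\label{sec:example}

This section is not needed for the proofs. It explains the definition of $\mathcal A(D_{0,1})$.

For $k=0$, \cite[Theorem~4.1]{G20} is stated for all full sets $C\subseteq\overline\Omega$, and its proof uses that $\overline\Omega\setminus C$ is connected and contains $\Gamma$. When this is true, $\Omega\setminus C$ is connected as well, since $\partial\Omega$ is Lipschitz, and $\Gamma$ joins it to the exterior. Then $\Sigma\cup C$ is full and Theorem~\ref{thm:shape} applies. For an arbitrary full set $C$, however, the conclusion can be false.

Let $\Omega$ be the unit ball, $\Gamma=\{x\in\partial\Omega\mid x_1>0\}$, and $C=\{x\in\overline\Omega\mid x_1\geq0\}$. Let $D_1$ be a closed ball in $\Omega\setminus C$, and take $\gamma=1+\chi_{D_1}$, $\betaL=1$, and $\betaU=2$. The potential $u=u_f^1$ and its reflection $\tilde u(x):=u(\abs{x_1},x_2,\dots,x_d)$ agree on $\Gamma$, so \eqref{eq:weak} gives $\int_\Omega\abs{\nabla u}^2\,\di x=\int_\Omega\nabla u\cdot\nabla\tilde u\,\di x$. By the Cauchy--Schwarz inequality,
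\begin{equation*}
\int_\Omega\abs{\nabla u}^2\,\di x\leq\int_\Omega\abs{\nabla\tilde u}^2\,\di x=2\int_C\abs{\nabla u}^2\,\di x.
\end{equation*}
Hence $Q_1(\chi_{D_1})\leq Q_1(\chi_{\Omega\setminus C})\leq Q_1(\chi_C)$, and Lemma~\ref{lem:mono} yields
\begin{equation*}
T_{0,1}^+(C)\geq Q_1(\chi_C-\chi_{D_1})\geq0,\qquad T_{0,1}^-(C)=\Lambda(1)-\Lambda(\gamma)\geq0.
\end{equation*}
The full set $C$ thus passes both tests, although it is disjoint from $D_1$.

\end{document}
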